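\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\title[Sharp stretching rates for axisymmetric Euler flows]{Sharp stretching rates for axisymmetric Euler flows\\ with unbounded relative vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-energy axisymmetric Euler flows without swirl whose relative vorticity $\omega_0/r$ may be unbounded. Throughout Danchin's class, we show that particles move away from the axis at most polynomially in time, and we bound the vorticity maximum in terms of a profile $\Phi$ with $|\omega_0|/r\lesssim\Phi(\log_+\frac1r)$. This sharpens a theorem of Egamberganov and removes both its moment condition and its restriction to subexponential profiles. We then show that the factor $\Phi(\kappa t)$ in the bound is attained at all times, with almost the same constant $\kappa$. In particular, exponential growth does occur, even for vorticity in $C^\beta_c$ with $\frac13<\beta<1$. Finally, for anti-parallel flows with $\omega_0/r\in L^1\cap L^p$ and a finite mixed moment, we improve the known bound to $\exp(Ct^{(5p-3)/(7p-9)})$. This exponent is optimal among estimates with uniform constants.
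\end{abstract}

\maketitle

\section{Introduction}

Consider a solution of the incompressible Euler equations in $\R^3$ of the form $u=u^r(r,z,t)e_r+u^z(r,z,t)e_z$. Its vorticity is $\omega e_\theta$, where $\omega=\partial_zu^r-\partial_ru^z$. The equations say that the \emph{relative vorticity} $\xi=\omega/r$ is transported. If $\phi_t=(\phi_t^r,\phi_t^z)$ is the flow map, then
\begin{equation}\label{transport}
\omega(\phi_t(x),t)=\xi_0(x)\,\phi_t^r(x).
\end{equation}
We ask how fast $\|\omega(t)\|_{L^\infty}$ can grow when $\xi_0$ is unbounded.

\subsection*{Well-posedness and the exponential bound}
Global regularity for smooth data is due to Ukhovskii and Yudovich \cite{UY}. Danchin \cite{Dan} proved global well-posedness for $\omega_0\in L^{3,1}\cap L^\infty$ and $\xi_0\in L^{3,1}$. This covers vorticity in $C_c^\beta$ for $\beta>\frac13$, while blowup occurs below that threshold \cite{El,Shk}. He also showed that
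\begin{equation}\label{kappa}
\sup_{t\ge0}\|u^r(t)/r\|_{L^\infty}\le\kappa
\end{equation}
with $\kappa=C\|\xi_0\|_{L^{3,1}}$. Any $\kappa$ satisfying \eqref{kappa} gives
\begin{equation}\label{exp}
e^{-\kappa t}r\le\phi_t^r(r,z)\le e^{\kappa t}r,\qquad \|\omega(t)\|_{L^\infty}\le e^{\kappa t}\|\omega_0\|_{L^\infty}.
\end{equation}

\subsection*{Bounded relative vorticity}
For bounded $\xi_0$, Childress \cite{Ch} predicted the maximal rate $t^{4/3}$. Lim and Jeong \cite{LJ} proved the upper bound for compactly supported data; see \cite{SWZ,EY} for other classes. Lower bounds for anti-parallel flows were obtained in \cite{CJ2,GMT,EY,CFQ}. Recently del Pino, Juneman, Musso and Wei \cite{DJMW} constructed a compactly supported patch solution with $\|\omega(t)\|_{L^\infty}\sim t^{4/3}$.

\subsection*{Unbounded relative vorticity}
Egamberganov \cite{Eg} considered \emph{mildly unbounded} data. For these, $\omega_0\in L^1\cap L^\infty$, and $\xi_0$ is integrable and bounded outside a cylinder $\{r\le1,\ |z|\le h\}$. Inside the cylinder $|\xi_0|\lesssim\Phi(\log\frac1r)$, where $\Phi$ is non-decreasing, log-concave and subexponential. Assuming also that $P_2(0)<\infty$, where $P_k=\iint r^k|\omega|\,drdz$, he proved \cite[Theorem 2.2]{Eg}
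\begin{equation}\label{Eg1}
\|\omega(t)\|_{L^\infty}\le C(1+t)^{4/3}\,\Phi\bigl(\tfrac23\log(1+t)\bigr)\,\Phi(\kappa t).
\end{equation}
The middle factor can be raised to the power $\frac23$ if $\log\Phi(s)\lesssim\sqrt s$ for large $s$. For anti-parallel data with $\xi_0\in L^1\cap L^p$ and suitable moments, he proved \cite[Theorem 2.4]{Eg}
\begin{equation}\label{Eg2}
\|\omega(t)\|_{L^\infty}\le C\exp\Bigl(Ct^{\frac{3(5p-3)}{4(5p-6)}}\Bigr).
\end{equation}
He asked whether exponential growth, of the vorticity or of other quantities, can occur in Danchin's class. The closest result we know is that of Choi and Jeong \cite{CJ1}. Using the front stagnation point of Hill's vortex, they obtained exponential growth on finite time intervals, with data depending on the interval.

We answer this question for finite-energy flows: the vorticity maximum can grow exponentially for all time, whereas the radial displacement cannot. We also sharpen \eqref{Eg1}, extend it to the whole range of profiles, and find the optimal exponent in \eqref{Eg2}.

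\section{Main results and proof strategy}

We call an axisymmetric datum without swirl \emph{admissible} if
\[
u_0\in L^2(\R^3),\qquad\omega_0\in(L^{3,1}\cap L^\infty)(\R^3),\qquad\xi_0\in L^{3,1}(\R^3).
\]
A \emph{profile} is a continuous, non-decreasing, log-concave function $\Phi:[0,\infty)\to[1,\infty)$ with $\Phi(0)=1$ and $\Phi(s)\lesssim e^s$. Log-concavity gives $\Phi(s+s')\le\Phi(s)\Phi(s')$. Let $\xi_0^*$ be the decreasing rearrangement of $|\xi_0|$ with respect to volume. We measure the datum by two profiles $\Phi$ and $\Psi$, where $\Psi(s)\lesssim e^{2s/3}$:
\begin{align}
|\xi_0(r,z)|&\le A\,\Phi\bigl(\log_+\tfrac1r\bigr),\label{HPhi}\\
\xi_0^*(v)&\le A\,\Psi\bigl(\tfrac12\log_+\tfrac1v\bigr).\label{HPsi}
\end{align}
This is no restriction, since every admissible datum satisfies these bounds with $\Phi=e^s$ and $\Psi=e^{2s/3}$. If $\xi_0\in L^p$ with $p\ge3$, one can take $\Psi=e^{2s/p}$. For mildly unbounded data one can take $\Psi=\Phi$, because the part of the cylinder where $r<e^{-s}$ has volume $2\pi he^{-2s}$.

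Let $\sigma(t)$ be the largest solution $\sigma\ge0$ of $e^{3\sigma}=(1+t)\Psi(\sigma)^2$, and set
\[
\cR(t):=(1+t)e^{\sigma(t)}=(1+t)^{4/3}\,\Psi(\sigma(t))^{2/3}.
\]
Both functions are non-decreasing. If $\Psi$ is subexponential, then $\sigma(t)=(\frac13+o(1))\log t$. If $\Psi=e^{2s/p}$, then $\cR(t)=(1+t)^{4(p-1)/(3p-4)}$. In all cases $\cR(t)\lesssim(1+t)^{8/5}$.

\begin{proposition}\label{radial}
For admissible data satisfying \eqref{HPsi}, there is $C=C(\|u_0\|_{L^2},A,\Psi)$ such that
\[
\phi_t^r(r_0,z_0)\le2r_0+C\cR(t)\qquad\text{for all }(r_0,z_0)\text{ and all }t\ge0.
\]
\end{proposition}

It follows that $P_k(t)\le C(P_k(0)+\|\xi_0\|_{L^1}\cR(t)^k)$. So the radial moments grow at most polynomially, even at the endpoint $L^{3,1}$, where the constants in \cite[Proposition 2.1]{Eg} blow up.

\subsection*{The upper bound}

\begin{theorem}\label{upper}
Let an admissible datum satisfy \eqref{HPhi} and \eqref{HPsi}, and let $\kappa>0$ satisfy \eqref{kappa}. Then, for all $t\ge0$,
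\begin{equation}\label{main}
\|\omega(t)\|_{L^\infty}\le C\max_{0\le\tau\le t}\Phi(\kappa\tau)\,\cR(t-\tau),
\end{equation}
where $C$ depends only on $\|u_0\|_{L^2}$, $\|\omega_0\|_{L^\infty}$, $A$, $\Phi$ and $\Psi$.
\end{theorem}

For mildly unbounded data, \eqref{main} gives
\[
\|\omega(t)\|_{L^\infty}\le C(1+t)^{4/3}\,\Phi\Bigl(\bigl(\tfrac13+o(1)\bigr)\log(1+t)\Bigr)^{2/3}\,\Phi(\kappa t).
\]
This implies \eqref{Eg1} and its refinement, without assuming $P_2(0)<\infty$ or $\log\Phi(s)\lesssim\sqrt s$. The maximum in \eqref{main} can be much smaller than this product. For $\Phi=\Psi=e^{s^a}$ with $0<a<1$, it is at most $t^{\frac43(1-a)+o(1)}\Phi(\kappa t)$. For $\Phi=e^{as}$ with $0<a\le1$, which \cite{Eg} excludes, it is at most $Ce^{a\kappa t}$.

\subsection*{Sharpness}

\begin{theorem}\label{lower}
Let $\Phi$ be any profile and let $0<\eta<\frac15$. There is a compactly supported admissible datum $\xi_0\ge0$ satisfying \eqref{HPhi}, with $\xi_0\in L^p$ for all $p<\infty$, for which \eqref{kappa} holds with $\kappa=\frac15+\eta$ and
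\begin{equation}\label{low}
\|\omega(t)\|_{L^\infty}\ge c\,\Phi\bigl((\tfrac15-\eta)t\bigr)\qquad\text{for all }t\ge0,
\end{equation}
with some $c>0$. Moreover, for every $\beta\in(\frac13,1)$ there is an admissible datum with $\omega_0e_\theta\in C_c^\beta(\R^3)$ and
\begin{equation}\label{holder}
c\,e^{(1-\beta)(\frac15-\eta)t}\le\|\omega(t)\|_{L^\infty}\le C\,e^{(1-\beta)(\frac15+\eta)t}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Taking $\Phi=e^s$ shows that the vorticity bound in \eqref{exp} is sharp, even when $\xi_0$ lies in every $L^p$ with $p<\infty$. In particular, no bound like \eqref{Eg2} holds without further assumptions. More generally, if $\log\Phi(t)/\log t\to\infty$, then the logarithms of the right-hand sides of \eqref{main} and \eqref{low} agree, for large $t$, up to a factor $1+O(\eta)$. If instead $\log\Phi(t)/\log t\to0$ and $\Psi=\Phi$, then \eqref{main} reads $t^{4/3+o(1)}$, which is optimal by \cite{DJMW}.

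\subsection*{Anti-parallel flows}
Let $\Pi^+=\{r>0,\ z>0\}$. A datum is \emph{anti-parallel} if $\omega_0$ is odd in $z$ and $\omega_0\le0$ on $\Pi^+$. (Our sign convention for $\omega$ is opposite to that of \cite{Eg}.) The flow preserves this property. Following \cite{CFQ}, set
\[
M(t):=\iint_{\Pi^+}\Bigl(\int_0^z\sqrt{r^2+s^2}\,ds\Bigr)|\omega(r,z,t)|\,drdz.
\]

\begin{theorem}\label{anti}
Let $3<p<\infty$ and $\gamma_p:=\frac{5p-3}{7p-9}$. Consider anti-parallel data with $\omega_0\in L^1\cap L^\infty$ and
\begin{equation}\label{K}
\|u_0\|_{L^2}+\|\xi_0\|_{L^1\cap L^p}+M(0)\le K.
\end{equation}
\begin{itemize}
\item[(i)] There is $C=C(p,K)$ such that $\|\omega(t)\|_{L^\infty}\le Ce^{Ct^{\gamma_p}}\|\omega_0\|_{L^\infty}$ for all $t\ge0$.
\item[(ii)] There are $K,c>0$ such that, for every large $T$, some nonzero compactly supported datum of this kind satisfies $P_2(0)\le K$ and $\|\omega(T)\|_{L^\infty}\ge e^{cT^{\gamma_p}}\|\omega_0\|_{L^\infty}$.
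\item[(iii)] If the datum is also mildly unbounded with profile $\Phi$, then for every $\varepsilon>0$ there is $C$ such that
\[
\|\omega(t)\|_{L^\infty}\le C(1+t)^{4/3}\,\Phi(\sigma(t))^{2/3}\,\Phi\bigl(t^{5/8+\varepsilon}\bigr)\qquad\text{for all }t\ge0,
\]
where $\sigma$ is defined with $\Psi=\Phi$.
\end{itemize}
\end{theorem}

For every $p>3$, the exponent $\gamma_p$ is strictly smaller than the one in \eqref{Eg2}. For $\Phi=(1+s)^k$, part (iii) lowers the power of $t$ in \eqref{Eg1} from $\frac43+k$ to $\frac43+\frac{5k}8+\varepsilon$.

\begin{remark}
Two questions remain open. First, for $\Phi=(1+s)^k$ with $k>0$ and no symmetry, Theorem \ref{upper} gives the same rate as \cite{Eg}, under fewer hypotheses. Theorem \ref{lower} and \cite{DJMW} show that the optimal power of $t$ lies between $\max\{\frac43,k\}$ and $\frac43+k$, but we do not determine it. Second, the data in Theorem \ref{anti}(ii) depend on $T$, unlike those in Theorem \ref{lower}. We do not claim that a single anti-parallel solution attains the exponent $\gamma_p$.
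\end{remark}

\subsection{Proof strategy}
Proposition \ref{radial} rests on a pointwise velocity bound in the spirit of the localized estimates of \cite{LJ,SWZ}. It uses only the energy and the rearrangement of $\xi$, so no moment has to be propagated. Theorem \ref{upper} follows because a particle with relative vorticity of size $\Phi(\kappa\tau)$ needs time $\tau$ to leave the vicinity of the axis.

For Theorem \ref{lower} we use the mechanism of \cite{CJ1}. We locate the vortex by an argument that needs no bound on $\|\xi\|_{L^\infty}$. A single perturbation of Hill's vortex then has a hyperbolic region for all time, from which some particle exits at each instant.

Theorem \ref{anti} builds on the idea, from \cite{Eg}, of controlling the strain on the axis by the dissipation of a monotone moment. There are two new ingredients. Away from the origin, the sign of the axial velocity bounds the strain by the speed of the particle itself. Near the origin, we show that the angular moment $\iint_{\Pi^+}z(r^2+z^2)^{-1/2}|\omega|\,drdz$ decreases. This is an analogue, for spheres instead of planes, of the monotonicity of $P_2$ found in \cite{CJ2}.

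\subsection{Organization}
Section \ref{sec:pre} collects known facts. Theorems \ref{upper}, \ref{lower} and \ref{anti} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:anti}, respectively.

\section{Preliminaries}\label{sec:pre}

All norms are taken over $\R^3$ unless indicated. We write $B_\ell(x)$ for balls in $\R^3$, $B_\ell=B_\ell(0)$, and $\rho=\sqrt{r^2+z^2}$.

\subsection*{The flow}
For admissible data, the velocity is bounded and log-Lipschitz on finite time intervals \cite{Dan}. The maps $\phi_t$ are volume-preserving homeomorphisms, and $\|u\|_{L^2}$ and $\xi^*$ are conserved. Let $u[f]$ be the Biot--Savart velocity of the vorticity $rfe_\theta$. Then
\begin{equation}\label{BS}
\|u^r[f]/r\|_{L^\infty}\le C\|f\|_{L^{3,1}},\qquad|u[f](x)|\le C(1+r)\|f\|_{L^1\cap L^{3,1}}.
\end{equation}
The first bound is \cite[Lemma 2]{Dan}. The second follows from $r(y)\le r(x)+|x-y|$ and $|x|^{-2}\in L^{3/2,\infty}$.

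\begin{lemma}\label{cont}
Let $u_0^n\to u_0$ in $L^2$, where all the data are admissible, $\omega_0^n$ is bounded in $L^{3,1}\cap L^\infty$, and $\xi_0^n$ is bounded in $L^{3,1}$. Then $\phi^n\to\phi$ uniformly on $\R^3\times[0,T]$ for every $T$. If moreover $\xi_0^n\to\xi_0$ in $L^1$, then $\xi^n(t)\to\xi(t)$ in $L^1$.
\end{lemma}

\begin{proof}
This is Yudovich's argument \cite{Yu}. By \eqref{exp}, $\omega^n$ is bounded in $L^{3,1}\cap L^\infty$ on $[0,T]$. So the velocities are uniformly bounded and uniformly log-Lipschitz, and $\|\nabla u\|_{L^q}\le Cq$ for $q\ge3$. Hence $y=\|u^n-u\|_{L^2}^2$ satisfies $y'\le Cqy^{1-1/q}$, and so $y(t)\le(y(0)^{1/q}+Ct)^q$. Letting $n\to\infty$ and then $q\to\infty$ shows that $y\to0$ uniformly on $[0,1/(2C)]$, and by iteration on $[0,T]$. By equicontinuity $u^n\to u$ uniformly, and Osgood's lemma gives the convergence of the flows. The last claim follows because the flows preserve volume and $C_c$ is dense in $L^1$.
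\end{proof}

\subsection*{Hill's vortex}
Let $\xi_H=\mathbf 1_{B_1}$ and $\xi_H^\tau=\xi_H(\cdot-\tau e_z)$. Hill's vortex is the solution $\xi_H^{Wt}$, where $W=\frac2{15}$. The velocity $u_H=u[\xi_H]$ is
\begin{equation}\label{Hill}
\Bigl(\frac{u_H^r}r,\ u_H^z\Bigr)=
\begin{cases}
\bigl(\frac32Wz,\ \frac W2(5-3\rho^2-3r^2)\bigr),&\rho\le1,\\[2pt]
\bigl(\frac32Wz\rho^{-5},\ W\rho^{-3}(1-\frac32r^2\rho^{-2})\bigr),&\rho\ge1.
\end{cases}
\end{equation}
In particular $\|u_H^r/r\|_{L^\infty}=\frac15$ and $\int_{B_1}u_H^z\,dx=W|B_1|$. We use two stability theorems.

\begin{itemize}
\item[(S1)] (Choi \cite[Theorem 1.2]{Choi}.) For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\xi_0\ge0$, $\xi_0,r\xi_0\in L^\infty$ and $\|\xi_0-\xi_H\|_{L^1\cap L^2}+\|r^2(\xi_0-\xi_H)\|_{L^1}\le\delta$, then $\inf_\tau\|\xi(t)-\xi_H^\tau\|_{L^1}\le\varepsilon$ for all $t\ge0$.
\item[(S2)] (Sim \cite[Theorems 1.1 and 1.2]{Sim}.) For every $\varepsilon>0$ and all large $d$, the solution with datum $\xi_H^d-\xi_H^{-d}$ has the following property. For each $t\ge0$ there is $\tau\ge d-1$ with $\|(1+r^2)(\xi(t)-\xi_H^\tau+\xi_H^{-\tau})\|_{L^1}\le\varepsilon$.
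\end{itemize}

\section{Radial displacement and the upper bound}\label{sec:upper}

\begin{lemma}\label{vel}
Under \eqref{HPsi}, for all $r\ge2$, $s\ge0$ and $t\ge0$,
\[
|u(r,z,t)|\le C_\Psi\bigl(\|u_0\|_{L^2}\,e^s+A\,r^{1/2}\,\Psi(s)e^{-s}\bigr).
\]
\end{lemma}

\begin{proof}
Let $x$ be a point at distance $r$ from the axis, and put $\ell=r^{-1/2}e^{-s}\le r/2$. By Newton's theorem, averaging over a ball of radius $\ell$ turns the kernel $y/|y|^3$ into $\min\{1,|y|^3/\ell^3\}\,y/|y|^3$. The Biot--Savart law therefore gives
\begin{equation}\label{mean}
|u(x)|\le\frac1{|B_\ell|}\int_{B_\ell(x)}|u|\,dy+\frac1{4\pi}\int_{B_\ell(x)}\frac{|\omega(y)|}{|x-y|^2}\,dy.
\end{equation}
For $\lambda\le r/2$, let $T_\lambda$ be the solid torus obtained by rotating $B_\lambda(x)$ about the axis; its volume is $2\pi^2r\lambda^2$. Each circle of revolution meets $B_\lambda(x)$ in an angle of at most $C\lambda/r$. Thus, for axisymmetric $f\ge0$,
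\[
\int_{B_\lambda(x)}f\le\frac{C\lambda}r\int_{T_\lambda}f.
\]
Taking $f=|u|^2$, we bound the first term in \eqref{mean} by $C(r\ell^2)^{-1/2}\|u_0\|_{L^2}=Ce^s\|u_0\|_{L^2}$.

For the second term, let $\lambda_j=\ell e^{-j}$, so that $r\lambda_j^2=e^{-2(s+j)}$. Taking $f=|\xi|$ and using \eqref{HPsi} and the submultiplicativity of $\Psi$, we get
\[
\int_{B_{\lambda_j}(x)}|\omega|\le C\lambda_j\int_0^{r\lambda_j^2}\xi_0^*(v)\,dv\le C_\Psi A\,\lambda_j\,\Psi(s+j)e^{-2(s+j)}.
\]
Multiplying by $\lambda_j^{-2}$ and summing over $j\ge0$, we bound the second term by
\[
C_\Psi A\,r^{1/2}\,\Psi(s)e^{-s}\sum_{j\ge0}\Psi(j)e^{-j}.
\]
The series converges because $\Psi(j)\lesssim e^{2j/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radial}]
Let $m$ be the largest radius of the trajectory on $[0,t]$. Lemma \ref{vel} gives, for every $s\ge0$,
\[
m\le r_0+2+Ct\bigl(e^s+m^{1/2}\Psi(s)e^{-s}\bigr).
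\]
By Young's inequality, $m\le2r_0+4+C\bigl(te^s+t^2\Psi(s)^2e^{-2s}\bigr)$. For $s=\sigma(t)$, both terms in the bracket are at most $\cR(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We estimate \eqref{transport} for a particle with initial radius $r_0$. If $r_0\ge1$, Proposition \ref{radial} gives the bound $2\|\omega_0\|_{L^\infty}+CA\cR(t)$. Otherwise write $r_0=e^{-s}$.

If $s\le\kappa t$, put $\tau=s/\kappa$. By \eqref{exp}, the particle has radius at most $1$ at time $\tau$. The hypotheses of Proposition \ref{radial} are conserved, so we may apply it from time $\tau$ on. This gives the bound $A\Phi(\kappa\tau)(2+C\cR(t-\tau))$.

If $s>\kappa t$, then \eqref{exp} gives the bound
\[
A\Phi(s)e^{\kappa t-s}\le A\Phi(\kappa t)\,\Phi(s-\kappa t)e^{-(s-\kappa t)}\le C\Phi(\kappa t).
\]
Since $\cR\ge1$, each of the three bounds is at most the right-hand side of \eqref{main}.
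\end{proof}

\section{Growth for all time near Hill's vortex}\label{sec:lower}

The next lemma is also used in Section \ref{sec:anti}. We write $\xi_+$ for the positive part of $\xi$.

\begin{lemma}\label{trap}
For each $\eta\in(0,\frac15)$ there are $b\in(0,\frac14)$ and $\varepsilon>0$ with the following property. Consider an admissible solution on $[0,T]$ with $\xi_0\in L^1$. Suppose that for each $t$ there is $\tau(t)\in\R$ such that $\tilde u=u(\cdot+\tau(t)e_z,t)$ satisfies
\begin{equation}\label{close}
\|\xi_+(t)-\xi_H^{\tau(t)}\|_{L^1}+\|\tilde u-u_H\|_{L^\infty(B_4)}+\|(\tilde u^r-u_H^r)/r\|_{L^\infty(B_4)}\le\varepsilon.
\end{equation}
Then there is $r_T$ with
\[
0<r_T\le be^{-(\frac15-\eta)T},\qquad\phi_T^r\bigl(r_T,\tau(0)+1\bigr)=b.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a $C^1$ shift.} Fix an axisymmetric $g\in C_c^\infty(B_3)$ with $g=z$ on $B_2$, and set
\[
H(t,\zeta)=\int g(x-\zeta e_z)\,\xi_+(x,t)\,dx.
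\]
Since $\xi_+$ is transported, $H$ is $C^1$, with $\partial_tH=\int\xi_+\,u\cdot\nabla g(x-\zeta e_z)\,dx$. For $|\zeta-\tau(t)|\le1$, \eqref{close} gives
\[
H=|B_1|(\tau(t)-\zeta)+O(\varepsilon),\qquad\partial_\zeta H=-|B_1|+O(\varepsilon),\qquad\partial_tH=W|B_1|+O(\varepsilon).
\]
So $H(t,\cdot)$ has exactly one zero $\zeta(t)$ in this interval, and $\zeta(t)=\tau(t)+O(\varepsilon)$. The map $t\mapsto\xi_+(t)$ is continuous in $L^1$, so \eqref{close} forces $\tau(t')=\tau(t)+O(\varepsilon)$ for $t'$ near $t$. Hence $\zeta$ coincides locally with the function given by the implicit function theorem. It is therefore $C^1$, and $\zeta'=W+O(\varepsilon)$.

\emph{Step 2: a hyperbolic box.} Along a trajectory $(r(t),z(t))$, put $y=z-\zeta(t)-1$. The functions in \eqref{Hill} are Lipschitz. Expanding them at $(0,1)$ and using Step 1, we find that in the box $\{0<r\le b,\ |y|\le b\}$
\[
r'/r=\tfrac15+O(b+\varepsilon),\qquad y'=-\tfrac25y+O(b^2+\varepsilon).
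\]
Choose $b$ small, and then $\varepsilon$ much smaller than $b^2$. Then $r'/r\ge\frac15-\eta$ in the box, and $yy'<0$ on its faces $|y|=b$. A particle starting at $(r_0,\tau(0)+1)$ with $r_0\le b$ lies in the box initially, and it remains there as long as $r\le b$.

\emph{Step 3: choice of the particle.} Let $E$ be the set of $r_0\in(0,b]$ whose trajectory has $r<b$ on all of $[0,T]$. This set is open in $(0,b)$, and it is nonempty by \eqref{exp}. Put $r_T=\sup E$. The trajectory of $r_T$ has $r\le b$ on $[0,T]$, so it stays in the box and its radius is strictly increasing. Since $r_T\notin E$, its radius equals $b$ at time $T$. Integrating $r'/r\ge\frac15-\eta$ gives the bound on $r_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We take
\[
\xi_0=\vartheta+\varepsilon_0\,\chi\,\Phi\bigl(\log_+\tfrac1r\bigr).
\]
Here $\vartheta$ is smooth and radial, $0\le\vartheta\le1$, $\vartheta=1$ near $\overline{B_1}$, and $\vartheta$ is supported in a slightly larger ball. For the first assertion, $\chi$ is the indicator function of the cusp
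\[
\{0<r<\tfrac12,\ |z-1|<e^{-1/r}\}.
\]
Since $\Phi(\log\frac1r)\lesssim1/r$ for $r\le1$, the vorticity $\omega_0$ is bounded and $\xi_0\in L^p$ for all $p<\infty$. For the second assertion, $\Phi=e^{(1-\beta)s}$, and $\chi\ge0$ is a smooth axisymmetric cutoff supported in $B_1(e_z)$ and equal to $1$ on $B_{1/2}(e_z)$. Then $\omega_0e_\theta=\xi_0\,(-x_2,x_1,0)$ belongs to $C_c^\beta$, and $\xi_0\in L^p$ for some $p>3$ because $\beta>\frac13$. In both cases the datum is admissible and satisfies \eqref{HPhi}. By the choice of $\vartheta$ and $\varepsilon_0$, we can make $\xi_0-\xi_H$ as small as we like in $L^1\cap L^{3,1}$, with support in $B_3$.

Fix $\varepsilon_1>0$. If $\xi_0-\xi_H$ is small enough, (S1) applies to all the truncations $\min\{\xi_0,n\}$, $n\ge1$. By Lemma \ref{cont}, its conclusion passes to the limit. Thus there is $\tau(t)$, with $\tau(0)=0$, such that $\|\xi(t)-\xi_H^{\tau(t)}\|_{L^1}\le\varepsilon_1$ for all $t\ge0$. Write
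\[
\xi(t)-\xi_H^{\tau(t)}=(\xi_0-\xi_H)\circ\phi_t^{-1}+\bigl(\mathbf 1_{\phi_t(B_1)}-\xi_H^{\tau(t)}\bigr).
\]
The first term is small in $L^1\cap L^{3,1}$, because $\phi_t$ preserves volume. The second is then small in $L^1$ and bounded by $1$, so it too is small in $L^{3,1}$. These bounds are uniform in $t$. For small $\varepsilon_1$, \eqref{BS} now gives \eqref{close} for all $t\ge0$, and also \eqref{kappa} with $\kappa=\frac15+\eta$.

Let $T\ge0$, and let $r_T$ be given by Lemma \ref{trap}. Near the point $(r_T,1)$ we have $\xi_0\ge\varepsilon_0\Phi(\log\frac1r)$. By \eqref{transport} and the continuity of $\phi_T$,
\[
\|\omega(T)\|_{L^\infty}\ge b\,\varepsilon_0\,\Phi\bigl(\log\tfrac1{r_T}\bigr)\ge b\,\varepsilon_0\,\Phi\bigl((\tfrac15-\eta)T\bigr).
\]
This proves \eqref{low} and the lower bound in \eqref{holder}. The upper bound in \eqref{holder} is Theorem \ref{upper}.
\end{proof}

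\section{The optimal exponent for anti-parallel flows}\label{sec:anti}

Put $\alpha=1-\frac3p\in(0,1)$, so that $\gamma_p=\frac{4+\alpha}{4+3\alpha}$. Constants in this section depend on $p$ and $K$.

In the three lemmas below, the datum is anti-parallel and satisfies \eqref{K}. We also assume that $\xi_0$ is bounded and that $\xi_0|_{\Pi^+}$ has compact support in the open quadrant $\Pi^+$. These properties persist, so $u$ is smooth in $x$ near the axis. We write $w=|\omega|$ on $\Pi^+$ and
\[
U(z,t)=-u^z(0,z,t),\qquad a(z,t)=\tfrac12\partial_zU(z,t)=\lim_{r\to0}\frac{u^r(r,z,t)}r.
\]
Let $k(r,s)=r^2(r^2+s^2)^{-3/2}=\partial_s^2\sqrt{r^2+s^2}$. The Biot--Savart law gives
\[
U(z)=\frac12\iint_{\Pi^+}\bigl[k(\bar r,z-\bar z)-k(\bar r,z+\bar z)\bigr]w(\bar r,\bar z)\,d\bar rd\bar z\ \ge0\qquad(z\ge0).
\]
Integrating and differentiating this formula, we obtain
\begin{equation}\label{axis}
\Theta:=\iint_{\Pi^+}\frac z\rho\,w\,drdz=\int_0^\infty U\,dz,\qquad2M=\int_0^\infty z^2U\,dz,\qquad a(0)=\frac32\mu(\Pi^+),
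\end{equation}
where $d\mu=r^2z\rho^{-5}w\,drdz$. Cao, Fan and Qin \cite{CFQ} proved that compactly supported anti-parallel solutions with bounded $\xi$ satisfy $M'\le-\frac12\int_0^\infty zU^2\,dz$. Hence
\begin{equation}\label{diss}
M(t)\le K,\qquad\int_0^\infty\!\!\int_0^\infty zU^2\,dzdt\le2K.
\end{equation}

\subsection{The strain at the origin}

\begin{lemma}\label{origin}
The moment $\Theta$ is non-increasing. For all $T\ge8$ and $\ell>0$,
\[
\int_0^Ta(0,t)\,dt\le C\bigl(T\ell^\alpha+\ell^{-1}T^{1/4}\log T\bigr).
\]
\end{lemma}

\begin{proof}
On $\Pi^+$ we have $ru^r=\partial_z\psi$ and $ru^z=-\partial_r\psi$, where $\psi=\iint_{\Pi^+}G\,\bar w\,d\bar rd\bar z$; bars denote evaluation at $(\bar r,\bar z)$. The kernel is (see \cite{FS})
\[
G=\frac{\sqrt{r\bar r}}{2\pi}\bigl[F(q)-F(q+q_0)\bigr],\qquad q=\frac{(r-\bar r)^2+(z-\bar z)^2}{r\bar r},\qquad q_0=\frac{4z\bar z}{r\bar r},
\]
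with
\[
F(q)=\int_0^\pi\frac{\cos\nu\,d\nu}{(2-2\cos\nu+q)^{1/2}}=\int_0^\pi\frac{\sin^2\nu\,d\nu}{(2-2\cos\nu+q)^{3/2}}.
\]
The second formula shows that $F$ is convex and that $-F'(q)\ge\frac{3\pi}4(4+q)^{-5/2}$. Since $4+q+q_0\le(\rho+\bar\rho)^2/(r\bar r)$, it follows that
\begin{equation}\label{Glow}
G\ge\frac{\sqrt{r\bar r}}{2\pi}\,q_0\,|F'(q+q_0)|\ge\frac32\,\frac{r^2z\,\bar r^2\bar z}{(\rho+\bar\rho)^5}.
\end{equation}

The measure $w\,drdz$ is transported, and $u\cdot\nabla(z/\rho)=-\rho^{-2}\partial_\rho\psi$. Symmetrizing, we get
\[
-\Theta'=\frac12\iint_{\Pi^+}\iint_{\Pi^+}\bigl(\rho^{-2}\partial_\rho G+\bar\rho^{-2}\partial_{\bar\rho}G\bigr)\,w\bar w.
\]
Write $(r,z)=\rho(\sin\varphi,\cos\varphi)$ and $s=\log(\rho/\bar\rho)$. Then
\[
q=\frac{2\cosh s-2\cos(\varphi-\bar\varphi)}{\sin\varphi\sin\bar\varphi},\qquad q_0=4\cot\varphi\cot\bar\varphi.
\]
For fixed angles, therefore, $G=\sqrt{\rho\bar\rho}\,g(s)$. The convexity of $F$ makes $g$ a decreasing function of $|s|$. Hence
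\[
\rho^{-2}\partial_\rho G+\bar\rho^{-2}\partial_{\bar\rho}G=\tfrac12(\rho^{-3}+\bar\rho^{-3})G+\sqrt{\rho\bar\rho}\,(\rho^{-3}-\bar\rho^{-3})g'(s)\ge\tfrac12(\rho^{-3}+\bar\rho^{-3})G.
\]
Together with \eqref{Glow}, this gives
\[
-\Theta'\ge c\iint\min\{\rho,\bar\rho\}^2\,d\mu\,d\bar\mu\ge c\,\ell^2\mu(\{\rho\ge\ell\})^2.
\]
By H\"older's inequality, $\mu(\{\rho<\ell\})\le C\int_{B_\ell}|x|^{-2}|\xi|\,dx\le C\ell^\alpha$. So, by \eqref{axis},
\begin{equation}\label{a0}
a(0,t)\le C\ell^\alpha+C\ell^{-1}\sqrt{-\Theta'(t)}.
\end{equation}

It remains to show that $\Theta$ decays. Let $t\ge2$. By \eqref{diss}, there is a time $t'\le t$ at which $\int zU^2\,dz\le2K/t$. By \eqref{BS}, $U\le Cz$. We split $\int U\,dz$ at $z=t^{-1/4}$ and $z=t^{1/4}$. On the three pieces we use, in turn, $U\le Cz$, the Cauchy--Schwarz inequality, and $\int z^2U\,dz\le2K$. This gives
\[
\Theta(t)\le\Theta(t')\le Ct^{-1/2}(\log t)^{1/2}.
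\]
Consequently $\int_t^{2t}\sqrt{-\Theta'}\le\sqrt{t\Theta(t)}\le Ct^{1/4}(\log t)^{1/4}$ for $t\ge2$. Also $\int_0^2\sqrt{-\Theta'}\le C$, since $\Theta(0)\le\|\xi_0\|_{L^1}$. Summing over dyadic intervals and using \eqref{a0} completes the proof.
\end{proof}

\subsection{Trajectories near the axis}
The following expansion is a variant of \cite[Lemma 6.1]{Eg} that also covers the axial velocity.

\begin{lemma}\label{taylor}
Let $x_*=(0,z_*)$ lie on the axis, and let $x=(r,z)$ satisfy $|x-x_*|\le\ell$. Then
\[
\Bigl|\frac{u^r(x)}r-a(z_*)\Bigr|\le C\ell^\alpha,\qquad\bigl|u^z(x)+U(z_*)+2a(z_*)(z-z_*)\bigr|\le C\ell^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Split $\xi=\xi_1+\xi_2$ with $\xi_1=\xi\mathbf 1_{B_{2\ell}(x_*)}$, and split $u$ and $a$ accordingly. By \eqref{BS} and H\"older's inequality, $|u_1^r/r|+|a_1|\le C\|\xi_1\|_{L^{3,1}}\le C\ell^\alpha$. On $B_\ell(x_*)$ we also have
\[
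|u_1(x)|\le C\ell\int\frac{|\xi_1(y)|}{|x-y|^2}\,dy\le C\ell^{1+\alpha},\qquad|\nabla^2u_2(x)|\le C\int\frac{|\xi_2(y)|}{|y-x_*|^3}\,dy\le C\ell^{\alpha-1}.
\]
By symmetry and incompressibility, $\nabla u_2(x_*)=a_2(z_*)\operatorname{diag}(1,1,-2)$. Both claims now follow from Taylor's formula for $u_2$, where for the first we write $u_2^r/r=\int_0^1\partial_ru_2^r(sr,z)\,ds$.
\end{proof}

\begin{lemma}\label{traj}
Let $T\ge8$ and $0<\ell\le1$. For every $(r_0,z_0)\in\Pi^+$,
\begin{equation}\label{amp}
\phi_T^r(r_0,z_0)\le CT^2\ell^{-1}e^{\Lambda}\,r_0,\qquad
\Lambda=C\Bigl(T\ell^\alpha+\frac{T^{1/4}\log T+\min\{z_0,(T/\ell)^{1/3}\}}{\ell}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the trajectory $(r(t),z(t))$ has $r(t)\le\ell$ on $[0,t_1]$, where $t_1\le T$. We claim that $r(t_1)\le e^\Lambda r_0$.

When $z<\ell$, Lemma \ref{taylor} at the origin gives $r'/r\le a(0,t)+C\ell^\alpha$. When $z\ge\ell$, the same lemma and the sign of $U$ give
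\[
0\le U(z-\ell)\le U(z)-2a(z)\ell+C\ell^{1+\alpha},
\]
as in the classical Glaeser inequality for non-negative functions. So in this case $r'/r\le U(z)/(2\ell)+C\ell^\alpha$. Since $a(0,t)\ge0$ and $U\ge0$, we conclude that
\begin{equation}\label{logr}
\log\frac{r(t_1)}{r_0}\le CT\ell^\alpha+\int_0^Ta(0,t)\,dt+\frac I{2\ell},\qquad I:=\int_0^{t_1}U(z(t),t)\,dt.
\end{equation}

By Lemma \ref{taylor}, $z'=-U(z)+O(\ell^{1+\alpha})$. As $z$ stays positive, $I\le z_0+CT\ell^{1+\alpha}$.

For a second bound on $I$, put $D=(T/\ell)^{1/3}\ge2\ell$. Differentiating $\min\{z(t),D\}$ shows that the times at which $z<D$ contribute at most $D+CT\ell^{1+\alpha}$. When $z\ge D$, Lemma \ref{taylor} and the Cauchy--Schwarz inequality give
\[
U(z)\le\frac1{2\ell}\int_{z-\ell}^{z+\ell}U(s)\,ds+C\ell^{1+\alpha}\le\Bigl(\frac1{\ell D}\int_0^\infty sU(s)^2\,ds\Bigr)^{1/2}+C\ell^{1+\alpha}.
\]
By \eqref{diss}, these times contribute at most $C(T/(\ell D))^{1/2}+CT\ell^{1+\alpha}$, and $(T/(\ell D))^{1/2}=D$. Thus $I\le C(\min\{z_0,D\}+T\ell^{1+\alpha})$. The claim follows from \eqref{logr} and Lemma \ref{origin}.

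If $r_0<\ell e^{-\Lambda}$, the claim shows that the particle cannot reach $r=\ell$ by time $T$, so $\phi_T^r\le e^\Lambda r_0$. If $r_0\ge\ell e^{-\Lambda}$, Proposition \ref{radial} with $\Psi=e^{2s/3}$ gives
\[
\phi_T^r\le2r_0+CT^{8/5}\le CT^2\ell^{-1}e^\Lambda r_0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{anti}}
Given a datum as in the theorem, truncate $|\xi_0|$ at height $n$ and restrict it to $\{1/n<r,|z|<n\}$. The vorticities converge in $L^{6/5}$, so the velocities converge in $L^2$, and \eqref{K} holds with $K+1$ for large $n$. By Lemma \ref{cont}, the estimate \eqref{amp} holds for the original datum. By symmetry it suffices to consider particles in $\Pi^+$, and times $T\le8$ are covered by \eqref{exp}.

\begin{proof}[Proof of {\rm(i)}]
Choose $\ell=T^{-2/(4+3\alpha)}$. Then
\[
T\ell^\alpha=\ell^{-1}(T/\ell)^{1/3}=T^{\gamma_p},\qquad T^{1/4}\log T\le C(T/\ell)^{1/3}.
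\]
So \eqref{amp} gives $\phi_T^r\le e^{CT^{\gamma_p}}r_0$, and (i) follows from \eqref{transport}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Particles starting outside the cylinder $\{r\le1,\ |z|\le h\}$ carry bounded $\xi$. By Proposition \ref{radial}, their vorticity is at most $C\cR(T)$.

For particles starting inside, we have $z_0\le h$, and we choose $\ell=T^{-3/(4+4\alpha)}$. Then $\Lambda\le CT^{(4+\alpha)/(4+4\alpha)}\log T$. Mildly unbounded data have $\xi_0\in L^p$ for every finite $p$, so we may take $\alpha$ as close to $1$ as we like. Hence $\phi_T^r\le Ce^Lr_0$ with $L=T^{5/8+\varepsilon}$. By this bound and Proposition \ref{radial}, a particle with $r_0=e^{-s}$ has vorticity at most
\[
C\Phi(s)\min\{e^{L-s},\cR(T)\}\le C\Phi(L)\cR(T).
\]
For $s>L$, the last step uses $\Phi(s)\le\Phi(L)\Phi(s-L)\le C\Phi(L)e^{s-L}$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Fix $\eta=\frac1{10}$, and let $b$ be as in Lemma \ref{trap}. Let $\xi^S$ be the solution in (S2), with a fixed small $\varepsilon$ and a fixed large $d$. For $N\ge1$, the function
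\[
\hat\xi(t)=-\xi^S(N-t),\qquad0\le t\le N,
\]
is an anti-parallel solution. It differs from $\xi_H^{-\tau}-\xi_H^\tau$, for some $\tau\ge d-1$ depending on $t$, by a function that is bounded by $2$ and small in $L^1$. That function is therefore small in $L^{3,1}$. Near the lower vortex, the upper one contributes $O(d^{-3})$ to $u$ and to $u^r/r$. By \eqref{BS}, condition \eqref{close} holds with the shift $-\tau$. Lemma \ref{trap} then gives a particle in $\{z<0\}$ that moves from a radius at most $be^{-N/10}$ at time $0$ to radius $b$ at time $N$.

By the conservation laws and (S2), the energy, $\|\hat\xi(0)\|_{L^1\cap L^\infty}$ and $\|r^2\hat\xi(0)\|_{L^1}$ are bounded independently of $N$. The Feng--\v Sver\'ak inequality \cite{FS},
\[
\|u\|_{L^\infty}\le C\|r^2\xi\|_{L^1}^{1/4}\|\xi\|_{L^1}^{1/4}\|\xi\|_{L^\infty}^{1/2},
\]
shows that the velocity of $\xi^S$ is bounded for all time. So $\hat\xi(0)$ is supported in $B_{CN}$, and its moment $M$ is at most $CN^2$.

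Given a large $T$, put $\ell=T^{-2/(4+3\alpha)}$ and $N=\ell^\alpha T=T^{\gamma_p}$. Consider the rescaled solution
\[
\xi(x,t)=\ell^{-3/p}\,\hat\xi(x/\ell,\ell^\alpha t),\qquad0\le t\le T.
\]
The rescaling preserves $\|\xi\|_{L^p}$ and decreases the energy, $\|\xi\|_{L^1}$ and $P_2$. It multiplies $M$ by $\ell^{4+\alpha}=N^{-2}$. Hence \eqref{K} and $P_2(0)\le K$ hold with $K$ independent of $T$. The chosen particle now starts at a point $x_*$ of radius $r_*\le\ell be^{-N/10}$, and it reaches radius $\ell b$ at time $T$.

Finally, let $m=\|\omega_0\|_{L^\infty}$. Add to $\xi_0$ the constant $m/r_*$ on a small disc about $x_*$ in the $(r,z)$ half-plane, and add its negative on the mirror image of this disc. The new datum is anti-parallel. If the disc is small enough, the bounds above hold with $K+1$, and the new initial vorticity is at most $3m$. By Lemma \ref{cont}, we may also assume that the particle starting at $x_*$ has radius at least $\ell b/2$ at time $T$. By \eqref{transport}, the new solution satisfies
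\[
\|\omega(T)\|_{L^\infty}\ge\frac m{r_*}\cdot\frac{\ell b}2\ge\frac16\,e^{T^{\gamma_p}/10}\,\|\omega_0\|_{L^\infty}.
\]
This proves (ii).
\end{proof}

\end{document}
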